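# On the position of the subgroup of elements of infinite height in the wild kernel of a number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a number field $F$, the group $K_2^\infty(F)=\bigcap_n K_2(F)^n$ has index at most 2 in the wild kernel $WK_2(F)$. We prove that this is the only constraint on the 2-primary parts: every finite abelian 2-group, together with any subgroup of index at most 2, occurs. We also list the quadratic fields for which $K_2^\infty(F)$ is not a direct factor of $WK_2(F)$, and we count them asymptotically.

## Introduction

By work of Tate, the finite groups $WK_2(F)$ and $K_2^\infty(F)$ have the same odd part. Their 2-parts may differ by a factor of 2, and Hutchinson [H1, H2] determined when they do. Jaulent and Soriano-Gafiuk [JS] described both groups modulo squares by means of positive logarithmic classes. They deduced a criterion for the smaller group to be a direct factor of the larger.

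Information modulo squares leaves two questions open. Which pairs of groups actually occur? And how often does the extension fail to split? We answer the first question completely for the 2-parts, and the second for quadratic fields. This falls short of the major conjectures on wild kernels, such as the vanishing of Iwasawa's $\mu$-invariant or Schneider's conjecture, about which nothing is proved here.

Our fields are towers of quadratic extensions. The strategy is to raise the degree while keeping the group fixed, and then to enlarge the group one step at a time. It is borrowed from Ozaki's work on class field towers ([Oz]; see also [Y] and [HMR]). Genus theory for wild kernels is developed in [KM], and the cochain computation in Section 4 is a twisted form of Rédei reciprocity (cf. [St]). For quadratic fields, the norm equations that we use are familiar from the computations of 2-ranks and 4-ranks in [BS] and [Q], from which special cases of our list may well be deducible.

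## 1. Reminders on the dual of the wild kernel

Write $W(F)$ and $D(F)$ for the 2-primary parts of $WK_2(F)$ and $K_2^\infty(F)$, additively, and put
$$A=\mathbb Q_2/\mathbb Z_2(-1).$$
For a field $k$ of characteristic 0, identify $H(k)=k^\times/k^{\times2}$ with $\operatorname{Hom}(G_k,\mathbb Z/2)$. Let
$$\iota:H(k)=H^1(k,A[2])\longrightarrow H^1(k,A)$$
be the natural map. A finite place is called *dyadic* if it divides 2, and *odd* otherwise. We shall constantly use two facts.

**(a)** The image of $\iota$ is $H^1(k,A)[2]$. If $k$ has exactly $2^s$ roots of unity of 2-power order, the kernel of $\iota$ is generated by the class $\delta_k$ such that $k(\sqrt{\delta_k})=k(\mu_{2^{s+1}})$. In particular $\delta_k=-1$ when $i\notin k$. This is the cohomology sequence of multiplication by 2 on $A$.

**(b)** We have $H^1(F_v,A)=0$ at archimedean places. At an odd place, a class vanishes if and only if it is unramified. Indeed $A$ is divisible, and complex conjugation and Frobenius act on it by scalars different from 1. In particular, $\iota(z)$ vanishes at an odd place $v$ if and only if $v(z)$ is even.

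**Definition.** Let $X(F)\subset H^1(F,A)$ be the group of classes that vanish at every place. Call $F$ *full* if its 2-adic cyclotomic character is onto $\mathbb Z_2^\times$. For such a field put $\varepsilon=\iota(2)$. This class has order 2 by (a).

The next proposition restates known results (cf. [Sc], [H1]) in the form we need.

**Proposition 1.** *The group $X(F)$ is the Pontryagin dual of $W(F)$. If $F$ is full, the annihilator of $D(F)$ is $X(F)\cap\{0,\varepsilon\}$.*

*Proof.* Let $S$ be the set of dyadic and archimedean places. Tate [Ta] gives isomorphisms
$$K_2(O_F[1/2])\otimes\mathbb Z_2\simeq H^2(G_S,\mathbb Z_2(2)),\qquad K_2(F)/2^n\simeq H^2(F,\mathbb Z/2^n(2)),$$
under which Hilbert symbols become localization maps. So $W(F)$ is the kernel of localization at $S$ on $H^2(G_S,\mathbb Z_2(2))$. By Poitou–Tate duality [NSW, Ch. VIII], its dual is the kernel of localization at $S$ on $H^1(G_S,A)$. This is $X(F)$ by (b).

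Since $W(F)$ is finite, $D(F)$ is the kernel of $W(F)\to H^2(F,\mathbb Z/2^n(2))$ for large $n$. By functoriality of the duality, the annihilator of $D(F)$ is therefore the image in $X(F)$ of the everywhere locally trivial classes of $H^1(F,A[2^n])$.

By Chebotarev's theorem such classes die over $F(\mu_{2^n})$, so their images are inflated from $H^1(\mathbb Z_2^\times,A)$. As $H^1(1+4\mathbb Z_2,A)=0$, this group equals $H^1(\{\pm1\},A[4])\simeq\mathbb Z/2$. It is generated by $\varepsilon$.

Conversely, suppose $\varepsilon\in X(F)$. At a place where 2 is not a square, we have $\mu_8\not\subset F_v$ and $2\equiv\delta_{F_v}$ modulo squares. So the class of 2 dies already in $H^1(F_v,A[8])$. Hence $\varepsilon$ comes from a locally trivial class of $H^1(F,A[2^n])$ for every $n\ge3$. ∎

Thus $D(F)=W(F)$ if $\varepsilon\notin X(F)$, and $D(F)=\ker\varepsilon$ otherwise. In the second case $D(F)$ is a direct factor exactly when $\varepsilon$ is nontrivial on $W(F)[2]$. In other words,
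$$D(F)\text{ is a direct factor of }W(F)\iff\varepsilon\notin 2X(F).\tag{1}$$

We also need the *Tate kernel*. For $\eta\in H^1(F,\mathbb Z_2(2))$, let $\bar\eta\in H(F)$ be its reduction modulo 2. These reductions form a subspace
$$T(F)\simeq H^1(F,\mathbb Z_2(2))/2$$
of dimension $r_2+1$, where $r_2$ is the number of complex places [Ta].

A cocycle $\eta$ vanishes on the inertia group of every odd place, since there is no nonzero Frobenius-equivariant map $\mathbb Z_2(1)\to\mathbb Z_2(2)$. Its reduction modulo 4 is a homomorphism, since Galois acts trivially on $\mathbb Z/4(2)$.

Cup product with $\eta$ sends $H^1(F,A)$ to $H^2(F,\mu_{2^\infty})\subset\operatorname{Br}(F)$, where local invariants sum to zero. We have $\iota(z)\cup\eta=z\cup\bar\eta$.

## 2. Complements on the halves of a locally trivial class

We choose auxiliary primes by the following standard device.

**Lemma 2.** *Let $\Sigma$ be a finite set of finite places, and let $t_v\in F_v^\times$ for $v\in\Sigma$. There is a ray class, of modulus supported on $\Sigma$, with the following property. For every prime $\mathfrak q\notin\Sigma$ in this class, some $t\in F^\times$ lies in $t_vF_v^{\times2}$ for all $v\in\Sigma$, has valuation 1 at $\mathfrak q$, and is a unit at all other finite places.*

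*Proof.* Choose $t_0\in F^\times$ in the prescribed square classes, and let $\mathfrak a$ be the part of $(t_0)$ prime to $\Sigma$. Choose a modulus $\mathfrak m$ such that elements congruent to 1 modulo $\mathfrak m$ are squares at $\Sigma$. If $\mathfrak q=(u)\mathfrak a$ with $u\equiv1 \bmod \mathfrak m$, take $t=ut_0$. ∎

**Lemma 3.** *Let $b\in X(F)$. There are an odd prime $\mathfrak p$, a uniformizer $\varpi$ at $\mathfrak p$, and a class $x\in H^1(F,A)$ such that*
$$2x=b,\qquad x_{\mathfrak p}=\iota(\varpi),\qquad x_v=0\ \text{ for all } v\ne\mathfrak p.$$

*Proof.* The obstruction to halving $b$ lies in $\operatorname{Br}(F)[2]$ and is locally trivial, hence zero. Write $b=2x'$.

By (b), $x'$ vanishes outside a finite set $\Sigma$ of finite places, which we take to contain the dyadic ones. For $v\in\Sigma$ we have $2x'_v=0$, so $x'_v=\iota(t_v)$ for some $t_v$. Lemma 2 gives an element $t$ and a prime $\mathfrak p$. Put $x=x'-\iota(t)$ and $\varpi=t$. ∎

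For $b=\varepsilon$ there is an explicit half. The isomorphism $A[4]\simeq\mu_4$ gives a map $j:k^\times/k^{\times4}\to H^1(k,A)$ with $j(z^2)=\iota(z)$. So $2j(2)=\varepsilon$, and $j(2)$ vanishes at all odd places by (b).

**Lemma 4.** *Let $k$ be $\mathbb Q_2(\sqrt2)$, $\mathbb Q_2(\sqrt{-2})$ or $\mathbb Q_2(i)$, and let $\gamma$ be $\sqrt2$, $\sqrt{-2}$ or $1+i$ respectively. Then $j(2)=\iota(\gamma)$ in $H^1(k,A)$.*

*Proof.* The quotient $\gamma^2/2$ is $1$, $-1$ or $i$. We have $j(-1)=0$, because $A[8]\simeq\mu_8$ and the map $k^\times/k^{\times 4}\to k^\times/k^{\times 8}$ is squaring.

If $i\in k$, the Kummer class of $i$ is $g\mapsto(\chi(g)-1)/4 \bmod 4$, where $\chi$ is the cyclotomic character. Since $\chi^{-1}-1\equiv-(\chi-1)\bmod 16$, this is the coboundary of an element of order 16 in $A$. So $j(i)=0$. ∎

## 3. Statement of the Main Theorem

Let $P_+$ be the set of primes $p\equiv\pm1\bmod8$, and $P_-$ the set of primes $p\equiv1,3\bmod 8$. Put
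$$C_\pm=\frac1{\sqrt\pi}\lim_{y\to\infty}\ \prod_{p\le y}\Big(1-\frac1p\Big)^{1/2}\prod_{p\le y,\ p\in P_\pm}\Big(1+\frac1p\Big).$$

**Theorem.**

*(i) Let $B$ be a finite abelian 2-group of rank $r$, and let $B'$ be a subgroup of index at most 2. There are infinitely many totally imaginary number fields $F$ admitting an isomorphism $W(F)\simeq B$ that carries $D(F)$ onto $B'$. They can be taken to be towers of quadratic extensions of $\mathbb Q$, of degree at most $8(r+2)|B|$.*

*(ii) Let $F=\mathbb Q(\sqrt d)$, with $d$ squarefree and $d\ne\pm1,\pm2$. Then $K_2^\infty(F)$ fails to be a direct factor of $WK_2(F)$ exactly in the following two cases:*

- *$d\equiv-1\bmod16$ or $d\equiv-2\bmod32$, and all odd prime factors of $d$ lie in $P_+$;*
- *$d>0$, $d\equiv2\bmod16$, all odd prime factors of $d$ lie in $P_-$, and either one of them is $\equiv3\bmod8$, or $d=u^2+2w^2$ with integers $u,w$ such that $w\equiv\pm1\bmod 8$.*

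*(iii) The number of such $d$ with $|d|\le y$ is asymptotic to*
$$\frac{3C_++C_-}{4}\cdot\frac{y}{\sqrt{\log y}}.$$

*Remark.* Taking $B$ cyclic in (i) shows that the least order of an element of $WK_2(F)\setminus K_2^\infty(F)$ can be any power $2^k$ with $k\ge1$. On the other hand, the two groups differ for a positive proportion of quadratic fields, and by (iii) the extension splits for almost all of these.

## 4. Proof of the Main Theorem

We begin with quadratic fields, which also provide the bases of the towers. Recall that in a quadratic extension, an element $t$ of norm $s^2$ is congruent modulo squares to an element of the base field, since $t(\operatorname{Tr}t\pm2s)=(t\pm s)^2$.

### Proof of (ii)

The field $F$ is full. By (a) and (b), $\varepsilon\in X(F)$ if and only if the dyadic completions of $F$ contain $\sqrt2$, $\sqrt{-2}$ or $i$. This means $d\equiv2\bmod16$, $d\equiv-2\bmod 16$ or $d\equiv-1\bmod8$. In all other cases $D(F)=W(F)$.

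So assume that one of these congruences holds. Let $k$ be the unique dyadic completion, and take $\gamma$ as in Lemma 4. Its norm $\nu=N\gamma$ is $-2$ in the first case and $2$ in the other two.

The halves of $\varepsilon$ in $H^1(F,A)$ are the classes $j(2)+\iota(z)$. By (1) and Lemma 4, splitting fails if and only if some $z\in F^\times$ satisfies
$$v(z)\ \text{is even at all odd places},\qquad z\in\gamma\,\langle\delta_k\rangle\,k^{\times2}.\tag{2}$$

The norm of such a $z$ lies in $\langle-1,2\rangle\mathbb Q^{\times2}$ and in $\nu\,\mathbb Q_2^{\times2}$, hence in $\nu\,\mathbb Q^{\times2}$. Therefore $\nu$ must be a square modulo every odd prime factor of $d$, and $d$ must be positive if $\nu=-2$. Assume these necessary conditions.

The ring $\mathbb Z[\sqrt\nu]$ is principal, and it has a unit of norm $-1$ when $\nu=2$. So we can write $d=u^2-\nu w^2$ in integers. The element $z_0=u+\sqrt d$ has norm $\nu w^2$ and is divisible by no odd rational prime. Hence it has even valuation at all odd places.

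Modulo squares, the candidates for $z$ are thus the elements $nz_0$, where $n$ runs over the group generated by $-1$, $2$ and the prime factors of $d$.

Since $z_0/\gamma$ has norm $w^2$, we can write
$$m\,z_0/\gamma=\xi^2,\qquad m\in\mathbb Q_2^\times,\ \xi\in k^\times.$$
In all three cases,
$$\mathbb Q_2^\times\cap\langle\delta_k\rangle k^{\times2}=\langle-1,2\rangle\mathbb Q_2^{\times2}.$$
For $k=\mathbb Q_2(i)$ this uses $\delta_k=i\equiv2$ modulo squares. The group on the right is the kernel of the Hilbert symbol $(\cdot\,,2)$ of $\mathbb Q_2$. So $nz_0$ satisfies (2) if and only if $(nm,2)=1$. We now compute $(m,2)$.

- **Case $d\equiv-1\bmod8$.** Write $\sqrt d=\rho i$ with $\rho\in\mathbb Z_2^\times$, and $\xi=a+bi$. The two coordinates of $z_0/\gamma$ add up to $\rho$, so $m\rho=(a+b)^2-2b^2$. Hence $(m,2)=(\rho,2)$, which equals 1 exactly when $d\equiv-1\bmod16$.
- **Case $d\equiv-2\bmod16$.** Write $\sqrt d=\rho\gamma$ and $\xi=a+b\gamma$. Comparing traces gives $m\rho=a^2-2b^2$. Hence $(m,2)=(\rho,2)$, which equals 1 exactly when $d\equiv-2\bmod32$.
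- **Case $d\equiv2\bmod16$.** Taking norms gives $mw=\pm N\xi$, so $(m,2)=(w,2)$. Here $w$ is odd.

In the first two cases $(n,2)=1$ for every allowed $n$. In the third, $(n,2)$ takes the value $-1$ exactly when some prime factor of $d$ is $\equiv3\bmod 8$. This proves (ii). ∎

### Proof of (iii)

By the Landau–Selberg–Delange method [Te, Ch. II.5], the number of squarefree integers $1\le n\le y$ with all prime factors in $P_\pm$ is asymptotic to $C_\pm\,y/\sqrt{\log y}$.

Twisting by Dirichlet characters modulo 16 shows that, for $P_+$, asymptotically half of these integers are $\equiv\pm1\bmod16$. Likewise, for $P_-$, half are $\equiv1\bmod8$. Those composed only of primes $\equiv1\bmod8$ number $O(y/(\log y)^{3/4})$ and can be ignored.

In the first case of (ii), the sign of $d$ is determined by $|d|$. The odd $d$ contribute $C_+/2$ to the constant, and the even $d$ contribute $C_+/4$. The second case contributes $C_-/4$. ∎

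### The inductive step for (i)

Let $F$ be full and totally imaginary. We treat two situations at once.

- *Stationary step.* Put $R=\emptyset$ and $Y=X(F)$.
- *Growing step.* Given $b\in X(F)$, take $\mathfrak p,\varpi,x$ as in Lemma 3. Put $R=\{\mathfrak p\}$ and $Y=X(F)+\mathbb Zx$. Then $X(F)$ has index 2 in $Y$, and $2x=b$.

Define
$$Z=\{z\in H(F):\ \iota(z)\text{ vanishes outside }R\},$$
$$T'=\{\bar\eta\in T(F):\ \eta\bmod4\text{ is trivial on the decomposition groups at }R\}.$$

In the stationary step, $\dim Z=\operatorname{rk}X(F)+1$ by (a), and $T'=T(F)$.

In the growing step, $\dim Z\le\operatorname{rk}X(F)+2$ and $\dim T'\ge r_2$. To see the second inequality, apply reciprocity to $x\cup\eta$. It shows that every $\bar\eta$ is trivial at $\mathfrak p$. The value of $\eta\bmod4$ on Frobenius at $\mathfrak p$ therefore lies in $2\mathbb Z/4$. This value is a linear form on $T(F)$, and its kernel is $T'$.

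**Proposition 5.** *Suppose that $T'$ has a subspace $E$ with $\dim E=\dim Z$, such that either $E\cap Z=0$ or $\dim(E\cap Z)=1<\dim Z$. Then there are infinitely many quadratic extensions $F'/F$, full and split at all dyadic places, for which restriction gives an isomorphism $Y\simeq X(F')$.*

*Proof.* **Step 1: choice of $F'$.** Let $z\in Z$ and $e=\bar\eta\in E$. The class $z\cup e=\iota(z)\cup\eta$ vanishes outside $R$. It also vanishes at $R$, where $e$ is trivial. So it is zero, and there is a continuous map $c_{z,e}:G_F\to\mathbb Z/2$ with
$$c_{z,e}(gh)=c_{z,e}(g)+c_{z,e}(h)+z(g)e(h).$$
We choose these maps for pairs of basis vectors and extend bilinearly.

The triple $(z,e,c_{z,e})$ is a homomorphism to the unitriangular $3\times3$ matrices over $\mathbb F_2$. In particular $c_{z,e}$ is additive on the commutator subgroup, and
$$c_{z,e}([g,h])=z(g)e(h)+z(h)e(g).\tag{3}$$

If $R=\{\mathfrak p\}$, then $c_{z,e}$ restricts to a character of a fixed decomposition group at $\mathfrak p$. Let $\kappa(z,e)\in\mathbb Z/2$ be the local invariant of $\varpi\cup c_{z,e}$. If $R=\emptyset$, put $\kappa=0$. In both cases $\kappa$ is bilinear.

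Let $\Sigma$ be a finite set of finite places containing $R$, the dyadic places, and all places at which one of the above homomorphisms ramifies. Apply Lemma 2 with $t_{\mathfrak p}=\varpi$ for $\mathfrak p\in R$, and $t_v=1$ for $v\in\Sigma\setminus R$.

Let $N/F$ be the finite Galois extension generated by the resulting ray class field and the fields cut out by the homomorphisms $(z,e,c_{z,e})$. Let $g_0\in\operatorname{Gal}(N/F)$ lift the ray class given by the lemma.

We claim that $g_0$ can be multiplied by a product of commutators to give an element $g$ such that
$$\beta(z,e)=c_{z,e}(g)+\kappa(z,e)\quad\text{is nondegenerate on }Z\times E.\tag{4}$$

By (3), such a multiplication adds to $\beta$ the restriction of an arbitrary alternating form on $Z+E$. If $E\cap Z=0$, the whole matrix of $\beta$ can therefore be prescribed.

Otherwise, choose bases of $Z$ and $E$ that both begin with the nonzero vector of $E\cap Z$. Then every entry except $\beta_{11}$ can be prescribed. Take $\beta_{12}=\beta_{21}=1$, take $\beta_{ii}=1$ for $i\ge3$, and set the other free entries equal to 0. This matrix is invertible whatever $\beta_{11}$ is, which proves the claim.

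By Chebotarev's theorem, infinitely many primes $\mathfrak q\notin\Sigma$ have Frobenius $g$ for a suitable decomposition group. For such a prime let $\theta\in F^\times$ be the element given by Lemma 2, and put $F'=F(\sqrt\theta)$.

This extension is split at $\Sigma\setminus R$ and ramified exactly at $R\cup\{\mathfrak q\}$. Since it ramifies at an odd place, it is linearly disjoint from $F(\mu_{2^\infty})$. So $F'$ is full.

**Step 2: classes coming from $F$.** View $\theta$ as a function $G_F\to\{0,1\}$. The module $I$ induced from $A$ along $F'/F$ is $A\times A$, with the action
$$g(a,a')=\big(ga+\theta(g)\,ga',\ (-1)^{\theta(g)}ga'\big).$$
There is an exact sequence $0\to A\to I\to A^\theta\to0$, where $A^\theta$ is the quadratic twist of $A$. By Shapiro's lemma it gives an exact sequence
$$H^0(F,A^\theta)\to H^1(F,A)\xrightarrow{\ \mathrm{res}\ }H^1(F',A)\xrightarrow{\ \mathrm{pr}\ }H^1(F,A^\theta),$$
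and $X(F')$ is the group of locally trivial classes in $H^1(F,I)$.

At a place of $R\cup\{\mathfrak q\}$, inertia acts on $A^\theta$ through $-1$, so the invariants of $A^\theta$ are $A[2]$. The kernel of restriction is therefore generated by $\iota(\theta)$, both at these places and globally. At every other place, local restriction is injective, because the place is either split, or odd and unramified.

Thus a class in $H^1(F,A)$ restricts into $X(F')$ if and only if it vanishes outside $R\cup\{\mathfrak q\}$ and is a multiple of $\iota(\theta)$ at each of these places. Subtracting a multiple of $\iota(\theta)$ makes such a class vanish at $\mathfrak q$. In the growing step, subtracting a multiple of $x$ then makes it vanish at $\mathfrak p$. So these classes form the group $Y\oplus\langle\iota(\theta)\rangle$, and
$$\mathrm{res}:Y\xrightarrow{\ \sim\ }X(F')\cap\ker\mathrm{pr}.$$

**Step 3: there are no other classes.** Suppose that $\mathrm{pr}(X(F'))\neq0$. Choose a class in $X(F')$ whose image has order 2. This image is represented by a homomorphism $z:G_F\to A^\theta[2]=\mathbb Z/2$, and it is locally trivial in $H^1(F,A^\theta)$.

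The action on $A^\theta[4]$ is the quadratic character attached to $-\theta$. So the class of $-\theta$ dies in $H^1(F,A^\theta)$, and it generates the kernel of $H(F_{\mathfrak q})\to H^1(F_{\mathfrak q},A^\theta)$. After modifying $z$ by this class, we may assume that $z$ is trivial at $\mathfrak q$.

At odd places outside $R\cup\{\mathfrak q\}$ the module $A^\theta$ is unramified, and hence so is $z$. At dyadic places $A^\theta=A$. It follows that $z\in Z$, and $z\ne0$.

Represent our class by a cocycle $(f,z):G_F\to I$. The cocycle condition reads
$$f(gh)=f(g)+gf(h)+\theta(g)z(h),\qquad\text{that is,}\quad df=\theta\cup z.\tag{5}$$
By local triviality, $f$ is a coboundary on every decomposition group of $G_{F'}$.

Fix $e=\bar\eta\in E$, write $c=c_{z,e}$, and put
$$\omega=f\cup\eta+\theta\cup c.$$
This cochain has values in $\mu_{2^\infty}$. It is a cocycle, because both terms have coboundary $\theta\cup z\cup e$, which is killed by 2. We compute its local invariants.

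- **At $v\in\Sigma\setminus R$.** Here $\theta$ is trivial and $f$ is a coboundary, so the invariant is 0.

- **At $v\notin\Sigma\cup\{\mathfrak q\}$.** The map $f$ vanishes on inertia, so by (5) it factors through the unramified quotient. So do $\eta$, $\theta$ and $c$. The invariant is 0, since $H^2(\widehat{\mathbb Z},\mu_{2^\infty})=0$.

- **At $\mathfrak p\in R$.** The cochain $2f$ is a cocycle, and it is a coboundary on a subgroup of index 2. Hence $4f$ is a coboundary. Since $e\in T'$, we have locally $\eta=4\eta'$ for some cocycle $\eta'$. Thus $f\cup\eta=4f\cup\eta'$ is a coboundary, and the invariant is $\kappa(z,e)$.

- **At $\mathfrak q$.** The class $\theta\cup e$ is trivial at all other places, hence also at $\mathfrak q$. So the unramified character $e$ is trivial at $\mathfrak q$, and locally $\eta=2\eta'$ for some cocycle $\eta'$. Since $z$ is trivial at $\mathfrak q$, the cochain $f$ is locally a cocycle, and $2f$ is a coboundary. So $f\cup\eta$ is a coboundary. Finally $c$ is an unramified character at $\mathfrak q$ and $\theta$ is a uniformizer, so the invariant is $c(g)$.

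There are no real places, and the invariants sum to zero. Hence $\beta(z,e)=0$ for every $e\in E$, which contradicts (4). ∎

### Proof of (i)

We first find the bases of the towers. Let $F_0$ be $\mathbb Q(\sqrt{-14})$ if $B'\ne B$, and $\mathbb Q(\sqrt{-3})$ if $B'=B$. Each of these fields has a single dyadic place, at which $\delta=-1$.

Consider the space $Z$ of the stationary step over $F_0$. An element of $Z$ has norm in $\langle-1,2\rangle\mathbb Q^{\times2}$, and this norm is a 2-adic square. So the norm is a rational square, and the element is rational modulo squares. Since its valuations at odd places are even, we get $Z\subset\langle-1,2\rangle$.

For $F_0=\mathbb Q(\sqrt{-3})$, neither $2$ nor $-2$ is a square at the dyadic place. So $Z=\langle-1\rangle$ and $X(F_0)=0$.

For $F_0=\mathbb Q(\sqrt{-14})$ we get $Z=\langle-1,2\rangle$, so $X(F_0)[2]=\{0,\varepsilon\}$. By (ii) and (1) we have $\varepsilon\notin2X(F_0)$. Hence $X(F_0)=\{0,\varepsilon\}$.

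For this second field we also have $-1\notin T(F_0)$. Indeed, reciprocity for $j(2)\cup\eta$, together with Lemma 4, shows that the dyadic Hilbert symbol $(\sqrt2,\bar\eta)$ is trivial for every $\eta$. On the other hand,
$$(\sqrt2,-1)_{\mathbb Q_2(\sqrt2)}=(-2,-1)_{\mathbb Q_2}=-1.$$

So in both cases the plane $T(F_0)$ has a subspace $E\ne Z$ of the same dimension as $Z$. Since $\dim Z\le2$, such a subspace satisfies the hypothesis of Proposition 5.

A stationary step leaves $X$ and $\dim Z$ unchanged, and it doubles $r_2$. Afterwards $\dim T\ge3$, so a suitable $E$ exists again. We repeat stationary steps until we first reach $r_2\ge2(r+2)$. The degree is then less than $8(r+2)$.

Now let $B^*$ be the dual of $B$, and let $B_0^*\subset B^*$ be the annihilator of $B'$. Choose a chain
$$B_0^*\subset B_1^*\subset\dots\subset B_n^*=B^*$$
in which each group has index 2 in the next. The field constructed so far has $X(F)\simeq B_0^*$.

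Suppose that $X(F)\simeq B_i^*$. Pick an element of $B_{i+1}^*\setminus B_i^*$, and let $b\in X(F)$ correspond to its double. In the growing step for $b$, the given isomorphism extends to $Y\simeq B_{i+1}^*$.

Moreover $\dim Z\le r+2$ and $\dim T'\ge2(r+2)$. So $T'$ has a subspace $E$ of dimension $\dim Z$ with $E\cap Z=0$. Proposition 5 then gives $F'$ with $X(F')\simeq B_{i+1}^*$, compatibly with restriction.

After $n$ growing steps we have a full field $F$, of degree at most $8(r+2)|B|$, and an isomorphism $X(F)\simeq B^*$.

If $B'\neq B$, this isomorphism carries $\{0,\varepsilon\}$ onto $B_0^*$, because $\varepsilon$ restricts to $\varepsilon$ at every step. If $B'=B$, all dyadic completions of $F$ are still $\mathbb Q_2(\sqrt{-3})$, so $\varepsilon\notin X(F)$.

In either case Proposition 1 gives $(W(F),D(F))\simeq(B,B')$. The first stationary step can be ramified at any of infinitely many primes, so there are infinitely many such fields. ∎
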